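\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}
\title[Shortest Product Identities for Theta Functions]
{Exact Covering Systems and the Shortest Product Identities for Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao proved that an integer matrix $B$ with generalized orthogonal
columns, subject to a coprimality condition, turns a product of $n$
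theta functions into a sum of $|\det B|$ such products. In this
paper, we drop the coprimality condition and determine the least
possible number of terms for every $B$. It is
$|\det B|/\gcd_S(g_Sg_{S^c})$, where $S$ runs over the sets of
columns and $g_S$ is the greatest common divisor of the maximal
minors of the columns in $S$. We construct an identity of this length
and prove that no choice of nomes, shifts and coefficients gives a
shorter one. For matrices without zero entries, which have
$|\det B|\geq n^{n/2}$, the minimum is exactly $\lceil n/2\rceil^2$
when $n\geq4$. If arbitrary functions are allowed as factors, the
least number of terms for $n=3$ is the rank of a direct sum of matrix
multiplication tensors.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}
For $|q|<1$, write $(a;q)_\infty=\prod_{m\geq0}(1-aq^m)$. We work
with Ramanujan's theta function
\[
f(a,b):=\sum_{m=-\infty}^{\infty}a^{m(m+1)/2}b^{m(m-1)/2}
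=(-a;ab)_\infty(-b;ab)_\infty(ab;ab)_\infty,\qquad |ab|<1,
\]
where the second equality is Jacobi's triple product identity.

A product of $n$ theta functions is a sum over $\Z^n$. An exact
covering system, that is, a partition of $\Z^n$ into finitely many
cosets of lattices, cuts this sum into pieces. For suitable lattices
each piece is again a product. The classical example is the
following, in which $T(x,q)=f(qx,q/x)$.

\begin{thm}[Schr\"oter's Formula]
If $a$ and $b$ are positive integers, then
\begin{equation}\label{schroter}
T(x,q^a)T(y,q^b)=\sum_{r=0}^{a+b-1}y^rq^{br^2}
T(xyq^{2br},q^{a+b})\,T(x^{-b}y^aq^{2abr},q^{ab(a+b)}).
\end{equation}
\end{thm}

Let $l_1,\dots,l_n$ be positive integers, called the weights, and let
$D=\diag(l_1,\dots,l_n)$. A nonsingular integer matrix $B$ is
\emph{generalized orthogonal} if $B^TDB$ is diagonal. Cao
\cite[Theorem 1.4]{cao} proved that if $a_ib_i=q^{l_i}$ and some
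entry of the adjugate of $B$ is coprime to $\det B$, then the cosets
of $B\Z^n$ express $\prod_if(a_i,b_i)$ as an explicit sum of
$|\det B|$ products of $n$ theta functions. His theorem contains
\eqref{schroter} and the theorems of Hirschhorn \cite{hir},
Blecksmith, Brillhart and Gerst \cite{BBG}, and Chu and Yan
\cite{chu}. He also considered how to keep the number of terms small,
and showed that $|\det B|\geq n^{n/2}$ when $B$ has no zero entry.

More general expansions are known. Cao and Hu weakened the
coprimality condition, and Cao treated quadratic forms that are not
diagonal; see \cite{cao2} for both. Combining cosets with characters
gives a formula for every rational matrix. This goes back to Krazer
and Prym (see \cite{krazer}, \cite[p.~136]{igusa} and
\cite[Chapter II, \S6]{mumford}), and Chen, Zhou and Zhu \cite{CZZ}
recently proved it for Siegel--Jacobi theta series of any degree.
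Chen, Ma and Wang \cite{CMW} gave another extension of
\eqref{schroter} to $n$ factors. These results all construct
identities. As far as we know, the number of terms that is really
needed has not been determined.

In this paper, we determine that number for every generalized
orthogonal matrix, and then minimize it over the matrices without
zero entries. Sections 2 and 3 contain applications. They also show
what happens when the factors are not required to be theta functions.

Fix $q$ with $0<|q|<1$, together with a logarithm of $q$. Put
\[
a_i=q^{l_i/2}e^{\zeta_i},\qquad b_i=q^{l_i/2}e^{-\zeta_i},
\]
where $\zeta=(\zeta_1,\dots,\zeta_n)$ varies over $\C^n$. For
$x,y\in\R^n$, let
\[
\langle x,y\rangle=x^TDy,\qquad z^x=e^{\zeta\cdot x},\qquad
E(x)=q^{\langle x,x\rangle/2}z^x.
\]
Let $L=\Z^n$, with standard basis $\be_1,\dots,\be_n$. Then
\[
\Theta:=\prod_{i=1}^nf(a_i,b_i)=\sum_{x\in L}E(x).
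\]
Let $B=(b_{ij})$ be generalized orthogonal, with columns
$\bb_1,\dots,\bb_n$, and write $B^TDB=D'=\diag(l_1',\dots,l_n')$. A
\emph{$B$-term} is a function of $\zeta$ of the form
\begin{equation}\label{term}
c\,z^r\prod_{j=1}^nf(\alpha_jz^{s_j\bb_j},\beta_jz^{-s_j\bb_j}),
\end{equation}
where $r\in\R^n$, the $s_j$ are nonzero real numbers, and
$c,\alpha_j,\beta_j$ are complex numbers with
$0<|\alpha_j\beta_j|<1$. These data may depend on $q$ in any way, and
they may change from one term to the next. The summands in Cao's
theorem are $B$-terms with all $s_j=1$.

For $S\subseteq[n]=\{1,\dots,n\}$, let $B_S$ be the matrix of the
columns $\bb_j$ with $j\in S$. Let $g_S$ be the greatest common
divisor of its $|S|\times|S|$ minors, with $g_\emptyset=1$. Define
\begin{equation}\label{kappa}
k_S=\frac{|\det B|}{g_Sg_{S^c}},\qquad
\kappa(B)=\lcm_{S\subseteq[n]}k_S
=\frac{|\det B|}{\gcd_{S}(g_Sg_{S^c})}.
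\end{equation}
Let $L_S$ be the set of points of $L$ in the column space of $B_S$.
By the Smith normal form, the columns of $B_S$ generate a subgroup of
index $g_S$ in $L_S$. Hence
\begin{equation}\label{index}
k_S=[L:L_S\oplus L_{S^c}].
\end{equation}
Thus $\kappa(B)$ is an integer dividing $\det B$, and it does not
change when the columns of $B$ are rescaled.

A \emph{$B$-lattice} is a lattice $M=\Z\bv_1\oplus\dots\oplus\Z\bv_n$
with $\bv_j=\lambda_j\bb_j$ for positive rational numbers
$\lambda_j$. Given $M$, let $R$ be a set of representatives for
$L/(L\cap M)$, and let $X$ be the group of characters of
$M/(L\cap M)$. Writing $\vol$ for covolume, we put
\begin{equation}\label{dist}
d(M)=|R|\,|X|=[L+M:M]\,[L+M:L]=\frac{\vol M}{\vol(L+M)^2}.
\end{equation}

\begin{thm}[Main Theorem]\label{main}
Let $B$ be any generalized orthogonal matrix.
\begin{enumerate}
\item[(i)] There is a $B$-lattice $M$ with $d(M)=\kappa(B)$. For this
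lattice,
\begin{align}\label{identity}
\prod_{i=1}^nf(a_i,b_i)=\frac1{|X|}\sum_{r\in R}\sum_{\chi\in X}E(r)
\prod_{j=1}^nf\Big(\chi(\bv_j)q^{\langle r,\bv_j\rangle}E(\bv_j),\,
\frac{E(-\bv_j)}{\chi(\bv_j)q^{\langle r,\bv_j\rangle}}\Big)
\end{align}
expresses $\Theta$ as a sum of $\kappa(B)$ $B$-terms.
\item[(ii)] For no value of $q$ is $\Theta$, as a function of
$\zeta$, a sum of fewer than $\kappa(B)$ $B$-terms.
\end{enumerate}
\end{thm}

\begin{rem}
Formula \eqref{identity} holds for every $B$-lattice, and as such it
is a form of the classical formula recalled above. The new assertions
are the existence of $M$ and the lower bound. The equality
$\min d(M)=\kappa(B)$ is an arithmetic relative of the theorem of
Kishi and Kajitani on maximally distant trees \cite{KK}, and at each
prime it is a duality of the kind studied by Murota \cite{murota}.
Bounding the length of a decomposition by a matrix rank is a standard
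method; see \cite{HEB} for its use on similar tensors. Here we apply
it with a different splitting of the variables at each prime.
\end{rem}

The proof uses the matroid union theorem of Edmonds and Nash-Williams
\cite[Chapter 42]{schrijver} in the following form. \emph{In a finite
family of vectors, the subfamilies that can be split into two
linearly independent parts are the independent sets of a matroid. The
rank of a subfamily $\mathcal X$ in this matroid is}
\begin{equation}\label{union}
\min_{\mathcal Y\subseteq\mathcal X}
\big(|\mathcal X\setminus\mathcal Y|
+2\dim\operatorname{span}\mathcal Y\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the identity.} Let $M$ be any $B$-lattice. The cosets
$r+(L\cap M)$, $r\in R$, cover $L$ exactly, and
$|X|^{-1}\sum_\chi\chi$ is the indicator function of $L\cap M$ on
$M$. So
\begin{equation}\label{cosets}
\Theta=\frac1{|X|}\sum_{r\in R}\sum_{\chi\in X}
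\sum_{x\in M}\chi(x)E(r+x).
\end{equation}
For $x=\sum m_j\bv_j$, orthogonality gives
$E(r+x)=E(r)\prod_jq^{m_j\langle r,\bv_j\rangle}E(m_j\bv_j)$. Summing
over each $m_j$, we get \eqref{identity}, with $d(M)$ terms.

\emph{Step 2: if $M$ minimizes $d$, then $d(M)$ divides $\kappa(B)$.}
Fix a prime $p$. Put $K=L+M$, and denote images in the
$n$-dimensional $\mathbb F_p$-space $K/pK$ by bars. For
$T\subseteq[n]$, let $\rho(T)$ be the rank of the vectors $\bar\bv_j$
with $j\in T$. Let $\rho'(T)$ be the rank of these vectors together
with $\bar\be_1,\dots,\bar\be_n$.

Replace $\bv_j$ by $\bv_j/p$ for $j\in T$. This divides $\vol M$ by
$p^{|T|}$ and enlarges $K$ with index $p^{\rho(T)}$. By \eqref{dist}
and minimality,
\begin{equation}\label{ineq1}
2\rho(T)\geq|T|.
\end{equation}
Next, replace $\bv_j$ by $p\bv_j$ for $j\notin T$ instead. This
multiplies $\vol M$ by $p^{n-|T|}$. It replaces $K$ by
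$L+pK+\sum_{j\in T}\Z\bv_j$, which has index $p^{n-\rho'(T)}$ in $K$.
Hence
\begin{equation}\label{ineq2}
n-|T|+2\rho'(T)\geq2n.
\end{equation}

Consider the family of $3n$ vectors formed by the $\bar\bv_j$ and two
copies of each $\bar\be_i$. By \eqref{union} and \eqref{ineq1}, the
$\bar\bv_j$ form an independent set of the union matroid. To compute
the rank of the whole family from \eqref{union}, we may assume that
$\mathcal Y$ contains both copies of each $\bar\be_i$, because adding
the missing copies does not increase the expression. By
\eqref{ineq2}, this rank is $2n$.

We can therefore extend the $\bar\bv_j$ to a basis of the union
matroid, and this basis splits into two bases of $K/pK$. One consists
of the $\bar\bv_j$ with $j$ in some set $S$, and some of the
$\bar\be_i$. The other consists of the $\bar\bv_j$ with $j\in S^c$,
and some of the $\bar\be_i$.

Put $\lambda_S=\prod_{j\in S}\lambda_j$. The $n$ vectors of $K$ that
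give the first basis have determinant $\vol K$ times an integer prime
to $p$. This determinant is also $\pm\lambda_S$ times a maximal minor
of $B_S$. Thus $\ord_p(\lambda_Sg_S)\leq\ord_p\vol K$, and the same
holds for $S^c$. Since $\vol M=\lambda_S\lambda_{S^c}|\det B|$,
\[
\ord_pk_S=\ord_p\frac{\vol M}{\lambda_Sg_S\,\lambda_{S^c}g_{S^c}}
\geq\ord_p\frac{\vol M}{(\vol K)^2}=\ord_pd(M).
\]
As $p$ was arbitrary, $d(M)$ divides $\kappa(B)$.

\emph{Step 3: proof of} (ii). Suppose that $\Theta$ is a sum of $N$
$B$-terms. Both sides are absolutely convergent series in the
exponentials $z^x$, $x\in\R^n$. Their coefficients are recovered by
taking mean values over imaginary $\zeta$, so we may compare them.

Put $k=|\det B|$. We compare the coefficients at the points $x=By/k$
with $y\in\Z^n$. These points include all of $L$, which corresponds
to the lattice
\[
\Lambda=\{y\in\Z^n:By\equiv0\pmod k\}\supseteq k\Z^n.
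\]
The coefficient of $\Theta$ is
$1_\Lambda(y)\prod_jq^{l_j'y_j^2/(2k^2)}$. In \eqref{term}, write
$r=\sum r_j\bb_j$ and $m_j=(y_j/k-r_j)/s_j$. The coefficient of
\eqref{term} is
$c\prod_j\alpha_j^{m_j(m_j+1)/2}\beta_j^{m_j(m_j-1)/2}$ if all the
$m_j$ are integers, and is zero otherwise. Choosing logarithms and
dividing by the power of $q$, we obtain
\begin{equation}\label{coeff}
1_\Lambda(y)=\sum_{t=1}^Nc_t\prod_{j=1}^n
1_{C_{tj}}(y_j)\,u_{tj}^{\,y_j}\,w_{tj}^{\,y_j^2}
\qquad(y\in\Z^n).
\end{equation}
Here $c_t\in\C$ and $u_{tj},w_{tj}\in\C^\times$, and each
$C_{tj}\subseteq\Z$ is empty, a single point, or a residue class.

The numbers $c_t,u_{tj}^{\pm1},w_{tj}^{\pm1}$ generate a finitely
generated subring of $\C$. Its quotient by a maximal ideal is a
finite field $\mathbb F$, and from now on we read \eqref{coeff} in
$\mathbb F$. Let $P$ be a positive common multiple of $k$, of
$|\mathbb F|-1$, and of the moduli of the residue classes. A term in
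which some $C_{tj}$ is finite vanishes when all the $y_j$ are large.
The other terms and the left side have period $P$ in each variable.
We may therefore delete the former terms and regard \eqref{coeff} as
an equation on
\[
(\Z/P\Z)^n=\prod_{p\mid P}A_p^{\,n},\qquad A_p=\Z/p^{\ord_pP}\Z.
\]

Each element of $\mathbb F^\times$ is a product of elements of prime
power order, and each residue class is an intersection of classes to
prime power moduli. So each term of \eqref{coeff} is a constant times
a product, over all pairs $(p,j)$, of functions of the image of $y_j$
in $A_p$. For each $p\mid P$ choose $S_p\subseteq[n]$ with
$\ord_pk_{S_p}=\ord_p\kappa(B)$, and put
\[
Y_1=\prod_{p\mid P}A_p^{\,S_p},\qquad
Y_2=\prod_{p\mid P}A_p^{\,S_p^c}.
\]
View a function on $(\Z/P\Z)^n=Y_1\times Y_2$ as a matrix with rows
indexed by $Y_1$ and columns by $Y_2$. Then each term of
\eqref{coeff} has rank at most one.

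The left side is the indicator function of the subgroup
$H=\Lambda/P\Z^n$. Each coset of $(H\cap Y_1)\times(H\cap Y_2)$ in
$H$ gives a block of ones, and different cosets share no row and no
column. So over any field the rank of the left side is
$[H:(H\cap Y_1)\times(H\cap Y_2)]$. The group $H$ is the product of
its Sylow subgroups. Hence, by \eqref{index}, the $p$-part of this
index is the $p$-part of $k_{S_p}$. The rank is therefore
$\kappa(B)$, and $N\geq\kappa(B)$.

This proves (ii). By Step 1 it follows that $d(M)\geq\kappa(B)$ for
every $B$-lattice, and Step 2 then gives (i).
\end{proof}

\begin{rem}
Step 2 tells us how to find $M$. Start from $M=B\Z^n$. Multiply or
divide some of the $\bv_j$ by a prime factor of $d(M)$ whenever this
lowers $d(M)$. The process stops after at most $\log_2|\det B|$
moves, and then $d(M)=\kappa(B)$.
\end{rem}

\begin{rem}\label{forms}
The proof uses that $B^TDB$ is diagonal, but not that $D$ is. So
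Theorem \ref{main} holds for the series $\sum_{x\in\Z^n}E(x)$ of any
positive definite quadratic form and any nonsingular integer matrix
$B$ that diagonalizes it.
\end{rem}

\begin{rem}
As in Cao's theorem, the $\zeta_i$ are free and all the terms belong
to one matrix $B$. Terms can vanish or merge when the $\zeta_i$ are
specialized. An identity that mixes several matrices can also be
shorter, as the three-term relation of Weierstrass shows.
\end{rem}

\begin{cor}\label{cyclic}
If $\Z^n/B\Z^n$ is cyclic, then
$\kappa(B)=|\det B|/(g_{\{1\}}\cdots g_{\{n\}})$. In particular,
under Cao's coprimality condition, his identity is a shortest one if
and only if the columns of $B$ are primitive.
\end{cor}

\begin{proof}
Divide each $\bb_j$ by $g_{\{j\}}$. The quotient $L/BL$ stays cyclic,
and $BL$ is now the intersection of the $n$ lattices
$L_{\{j\}}\oplus L_{\{j\}^c}$. So $L/BL$ embeds in a product of
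groups of orders $k_{\{j\}}$. Its order $|\det B|$ therefore divides
$\lcm_jk_{\{j\}}$, and hence equals $\kappa(B)$. Under Cao's
condition the quotient is generated by one of the $\be_j$.
\end{proof}

We next ask how small $\kappa(B)$ can be. Cao's bound $n^{n/2}$ for
the determinant is replaced by a quadratic one. The hypothesis in (i)
below says only that no column of $B$ is a multiple of some $\be_i$,
so that all $n$ variables are really changed.

\begin{thm}\label{minimum}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Suppose that every row of the generalized orthogonal
matrix $B$ has at least two nonzero entries. Then
$\kappa(B)\geq\lfloor n^2/4\rfloor$ if $n\neq6$, and
$\kappa(B)\geq8$ if $n=6$.
\item[(ii)] The minimum of $\kappa(B)$, over all weights and all
generalized orthogonal $n\times n$ matrices without zero entries, is
$2$ for $n=2$, is $9$ for $n=3$, and is $\lceil n/2\rceil^2$ for
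every $n\geq4$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\kappa=\kappa(B)$. The matrix $U=D^{1/2}BD'^{-1/2}$ is
orthogonal. For a set $I$ of rows and a set $S$ of columns with
$|I|=|S|$, put
\begin{equation}\label{cIS}
c(I,S)=\kappa(\det U_{I,S})^2
=\kappa(\det B_{I,S})^2\,
\frac{\prod_{i\in I}l_i}{\prod_{j\in S}l_j'}.
\end{equation}
We have $B^{-1}=D'^{-1}B^TD$. By Jacobi's theorem on complementary
minors, the term indexed by $I$ in the Laplace expansion of $\det B$
along the columns $S$ equals $\det B\cdot(\det U_{I,S})^2$. That term
is a multiple of $g_Sg_{S^c}$, and $k_S$ divides $\kappa$. Hence
\begin{equation}\label{sum}
c(I,S)\in\Z_{\geq0},\qquad\sum_Ic(I,S)=\kappa.
\end{equation}
In particular, the numbers $c_{ij}=\kappa U_{ij}^2$ are integers with
all row and column sums equal to $\kappa$.

\emph{Choice of $S$.} Call $S$ \emph{good} if the support of every
row of $B$ meets both $S$ and $S^c$. Under the hypothesis of (i), we
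show that there is a good set of size $\lfloor n/2\rfloor$ or
$\lceil n/2\rceil$. The argument is a balanced version of a
two-coloring argument of Lov\'asz \cite[\S13]{lovasz}.

The rows of $U$ are orthogonal, so no two supports meet in exactly
one point. Given a linear order on $[n]$, let $F$ be the set of first
elements of the supports and $G$ the set of last elements. Then
$F\cap G=\emptyset$, and every $S$ with $F\subseteq S\subseteq G^c$
is good. If $|F|,|G|\leq\lceil n/2\rceil$, one such $S$ has the
required size. Otherwise, reversing the order if necessary, we have
$|F|>\lceil n/2\rceil>|G|$. Reversal interchanges $F$ and $G$, and it
is a sequence of exchanges of adjacent elements. Such an exchange
affects $F$ only inside the exchanged pair, and does not alter
whether $F$ meets that pair. So it changes $|F|$ by at most one. Some
order therefore has $|F|=\lceil n/2\rceil$, and we take $S=F$.

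\emph{Proof of} (i). Let $S$ be good and $s=|S|$. By column
operations over $\Q$, turn $s$ of the rows of $B_S$ into an identity
matrix. Let $A$ be the $(n-s)\times s$ matrix of the other rows. The
sets $I$ with $c(I,S)\neq0$ correspond to the nonzero minors of $A$,
including the empty minor. The matrix $A$ has no zero row, because
every support meets $S$. A zero column would put some $\be_i$ in the
column space of $B_S$. Then $l_ib_{ij}=\langle\be_i,\bb_j\rangle=0$
for all $j\notin S$, which is excluded.

Join a row of $A$ to a column when their common entry is nonzero.
Suppose that this graph has $\nu$ components, and that the $t$th has
$r_t\geq1$ rows and $s_t\geq1$ columns. Put $x_t=r_ts_t$. A shortest
path from a row to a column spans a triangular submatrix with nonzero
diagonal, and this submatrix determines the ends of the path. So the
$t$th component has at least $1+x_t$ nonzero minors. (This is the
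known bound for the number of bases of a connected matroid
\cite{dinolt}.) Thus $A$ has at least
\[
\prod_t(1+x_t)=1+\sigma_1+\dots+\sigma_\nu
\]
nonzero minors, where $\sigma_i$ is the $i$th elementary symmetric
function of the $x_t$. From $(r_ts_u-1)(r_us_t-1)\geq0$ we get
\[
s(n-s)=\sum_tx_t+\sum_{t<u}(r_ts_u+r_us_t)
\leq\sigma_1+\sigma_2+\binom\nu2.
\]
Since $\sigma_i\geq\binom\nu i$, we have
$1+\sigma_3+\dots+\sigma_\nu\geq\binom\nu2$ unless $\nu=3$ and
$x_1=x_2=x_3=1$. Apart from that case,
\begin{equation}\label{count}
\#\{I:c(I,S)\neq0\}\geq s(n-s).
\end{equation}
In the exceptional case $n=6$, and the sets $I$ with $c(I,S)\neq0$
are the eight transversals of three disjoint pairs. Now (i) follows
from \eqref{sum}.

\emph{Upper bounds in} (ii). For $n=2$ take $l_1=l_2=1$ and
$B=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. For
$n\geq3$, take the weights $(1,1,4)$ if $n=3$, $(1,\dots,1)$ if $n$
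is even, and $(2,1,\dots,1)$ if $n\geq5$ is odd. Their sum is $2h$,
where $h=3$ for $n=3$ and $h=\lceil n/2\rceil$ otherwise. Let
$\mathbf1=(1,\dots,1)^T$, and consider the reflection
\begin{equation}\label{reflection}
\tau(x)=x-\frac{\langle x,\mathbf1\rangle}{h}\,\mathbf1 .
\end{equation}
The matrix $B$ of $h\tau$ is generalized orthogonal. It has no zero
entry, since no weight equals $h$. The lattice
$\{x\in L:h\mid\langle x,\mathbf1\rangle\}$ is stable under $\tau$,
so it has index $h$ in both $L$ and $\tau L$. Hence
$\kappa\leq d(\tau L)\leq h^2$.

From now on $B$ has no zero entry, so every nonempty proper subset of
$[n]$ is good and every $c_{ij}$ is positive.

\emph{Even $n$.} For $n=2$ we have $\kappa=c_{11}+c_{12}\geq2$. By
(i), it remains to exclude $n=6$ with $\kappa=8$. In that case every
$S$ of size three is exceptional, and the eight nonzero $c(I,S)$ all
equal $1$. By the Cauchy--Binet formula,
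\[
1-\sum_{j\in S}U_{ij}^2=\sum_{I\not\ni i}(\det U_{I,S})^2=\frac12.
\]
As this holds for all such $S$, we get $U_{ij}^2=1/6$. Then
$c_{ij}=4/3$ is not an integer.

\emph{Odd $n=2m+1\geq5$.} Suppose that $\kappa<(m+1)^2$. By (i),
$\kappa=m(m+1)+e$ with $0\leq e\leq m$. So $\kappa$ is not a square,
and $\ord_p\kappa$ is odd for some prime $p$. Put
$\varepsilon_i=(-1)^{\ord_pl_i}$ and $\delta_j=(-1)^{\ord_pl_j'}$,
and let $\varepsilon_I$ and $\delta_S$ denote the products over $I$
and $S$. The orthogonal matrix
\[
O=U^T\diag(\varepsilon_i)\,U\diag(\delta_j)
\]
has determinant $1$, because $\prod l_j'=(\det B)^2\prod l_i$.

Let $|S|=m$. If $\varepsilon_I\delta_S=1$ and $c(I,S)\neq0$, then
$\ord_pc(I,S)$ is odd by \eqref{cIS}, and so
$c(I,S)\leq2(c(I,S)-1)$. By \eqref{sum} and \eqref{count}, the sum of
$c(I,S)-1$ over all nonzero $c(I,S)$ is at most $e$. Hence the
$c(I,S)$ with $\varepsilon_I\delta_S=1$ add up to at most $2e$, and
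the Cauchy--Binet formula gives
\begin{equation}\label{principal}
\det O_{S,S}=\frac1\kappa\sum_I\varepsilon_I\delta_S\,c(I,S)
\leq\frac{4e}\kappa-1.
\end{equation}

We claim that the mean of $\det O_{S,S}$ over $|S|=m$ is at least
$-1/n$. The sum of these minors is the coefficient of $t^m$ in
\[
\det(1+tO)=(1+t)\prod_{i=1}^m(1+2t\cos\theta_i+t^2),
\]
where the $\theta_i$ are the rotation angles of $O$. This coefficient
is affine in each $\cos\theta_i$. So it suffices to treat a diagonal
matrix with entries $-1$ on a set $J$ of size $2j$ and $1$ elsewhere.
The mean of $(-1)^{|S\cap J|}$ over $S$ is the same as its mean over
$J$ for fixed $S$. Taking the coefficient of $t^{2j}$ in
$(1-t)^m(1+t)^{m+1}$, we find that it equals
$(-1)^j\binom mj/\binom n{2j}$. For $1\leq j\leq m$,
\[
\binom n{2j}=\frac n{2j}\binom{2m}{2j-1}\geq n\binom mj,
\]
since choosing $j$ of $m$ disjoint pairs and deleting one element
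produces $2j\binom mj$ different sets. This proves the claim.

With \eqref{principal}, the claim gives
\[
\frac m{4m+2}\leq\frac e\kappa\leq\frac1{m+2}.
\]
This is impossible for $m\geq3$. For $m=2$ it forces $e=2$ and
$\kappa=8$.

So let $n=5$ and $\kappa=8$. Up to order, each row of $(c_{ij})$ is
$(4,1,1,1,1)$, $(3,2,1,1,1)$ or $(2,2,2,1,1)$. By \eqref{cIS},
whether $c_{ij}/c_{ij'}$ is a square does not depend on $i$. So all
rows have the same type. For the last two types the ones occupy the
same columns in every row, and such a column has sum $5$ instead of
$8$. For the first type the column sums put the fours in different
columns. Orthogonality of two rows of $U$ then reads
$\pm2\pm2\pm1\pm1\pm1=0$, which fails by parity.

\emph{The case $n=3$.} Suppose that $\kappa\leq8$, and put
$u_j=c_{1j}$ and $w_j=c_{2j}$. Then $\sum u_j=\sum w_j=\kappa$ and
$u_j+w_j<\kappa$. By \eqref{cIS}, $u_jw_j=\Delta y_j^2$ with $\Delta$
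squarefree and the $y_j$ positive integers. By orthogonality we may
order the columns so that $y_1\leq y_2$ and $y_3=y_1+y_2$. As
$u_3+w_3\leq7$, the triple $(u_jw_j)$ is $(1,1,4)$, $(1,4,9)$,
$(2,2,8)$ or $(3,3,12)$. In the first three cases the two rows must
be $(1,1,2)$ twice, $(1,2,3)$ twice, or $(2,2,2)$ and $(1,1,4)$. Each
time $u_3+w_3=\kappa$, a contradiction. In the last case
$\{u_3,w_3\}=\{3,4\}$, and the two row sums have different parity.
Hence $\kappa\geq9$.
\end{proof}

The bound in (i) is attained for every even $n\geq4$. For $n=6$, take
three diagonal blocks
$\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. For odd
$n$, we have not determined the exact minimum when zero entries are
allowed.

\section{Products of Two Theta Functions}
Put $\omega_j=\zeta\cdot\bb_j$. A $B$-term is a product of $n$
functions, the $j$th of which depends only on $\omega_j$. When the
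variables are separated into just two groups, the lower bound needs
no assumption on the factors.

\begin{thm}\label{twogroups}
Let $B$ be generalized orthogonal and $S\subseteq[n]$. The least $N$
for which $\Theta=\sum_{t=1}^NF_tG_t$, with $F_t$ an arbitrary
function of $(\omega_j)_{j\in S}$ and $G_t$ an arbitrary function of
$(\omega_j)_{j\notin S}$, is $k_S$.
\end{thm}

\begin{proof}
Write $r\in L$ as $r'+r''$, with $r'$ and $r''$ in the column spaces
of $B_S$ and $B_{S^c}$. Then
\[
\Theta=\sum_{r\in L/(L_S\oplus L_{S^c})}
\Big(\sum_{x\in r'+L_S}E(x)\Big)
\Big(\sum_{x\in r''+L_{S^c}}E(x)\Big).
\]
Now $r'\in L_S$ if and only if $r''\in L_{S^c}$. So the $k_S$ first
factors involve disjoint sets of exponentials and are linearly
independent. The same is true of the second factors. Hence $\Theta$
has rank $k_S$.
\end{proof}

\begin{cor}\label{two}
For $n=2$, the least number of terms is
\[
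\kappa(B)=\frac{|b_{11}b_{22}-b_{12}b_{21}|}
{\gcd(b_{11},b_{21})\gcd(b_{12},b_{22})},
\]
whether the factors are theta functions or arbitrary functions of
$\omega_1$ and $\omega_2$. It is attained by the exact covering
system of the matrix obtained by making the columns of $B$ primitive.
\end{cor}

\begin{proof}
Here $\kappa(B)=k_{\{1\}}$. Apply Theorems \ref{main} and
\ref{twogroups}.
\end{proof}

Cao \cite[\S2]{cao} attaches the matrices
\[
\begin{pmatrix}1&-b\\1&a\end{pmatrix},\qquad
\begin{pmatrix}1&-\beta\\\alpha&m-\alpha\beta\end{pmatrix},\qquad
\begin{pmatrix}\beta\gamma&-1\\1&\alpha\beta\end{pmatrix}
\]
to Schr\"oter's formula, the Blecksmith--Brillhart--Gerst theorem and
the Chu--Yan theorem. Corollary \ref{two} gives the following.

\begin{cor}
The shortest identities for these three matrices have, respectively,
\[
\frac{a+b}{\gcd(a,b)},\qquad\frac m{\gcd(m,\beta)},\qquad
1+\alpha\beta^2\gamma
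\]
terms.
\end{cor}

Likewise, the three terms in Hirschhorn's generalization of the
quintuple product identity and the five terms in Cao's generalization
of the septuple product identity cannot be reduced. By Remark
\ref{forms}, the formula of Corollary \ref{two} also gives the least
number of $B$-terms for the binary quadratic forms of \cite{cao2},
when the linear part of the exponent is left free.

\section{Products of Three or More Theta Functions}
For the matrices of determinant $6$, $4$, $8$ and $24$ in
\cite[\S3]{cao}, formula \eqref{kappa} gives $\kappa(B)=|\det B|$. In
general, however, the exact covering system of a matrix with
primitive columns can be very far from shortest.

Let $n=2m$ and $l_1=\dots=l_n=1$, and let $B$ be the matrix of
$m\tau$, with $\tau$ as in \eqref{reflection} and $h=m$. Its diagonal
entries are $m-1$, its other entries are $-1$, and
$|\det B|=m^{2m}$. The shortest identity turns out to be the
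generalization of Riemann's theta formula due to Krazer and Prym
\cite{krazer}.

\begin{cor}
Let $m\geq2$, $\vartheta(w)=f(q^{1/2}w,q^{1/2}/w)$,
$\xi=e^{2\pi i/m}$, $z_j=e^{\zeta_j}$ and
$Z=e^{(\zeta_1+\dots+\zeta_{2m})/m}$. Then
\[
\prod_{j=1}^{2m}\vartheta(z_j)=\frac1m\sum_{r,s=0}^{m-1}
\xi^{-rs}q^{r^2/m}Z^r\prod_{j=1}^{2m}
\vartheta\big(\xi^sq^{-r/m}z_j/Z\big).
\]
No generalized orthogonal matrix of order $2m$ without zero entries
gives an identity with fewer terms, whatever the weights.
\end{cor}

\begin{proof}
In \eqref{identity} take $\bv_j=\be_j-\mathbf1/m$. Then
$R=\{r\be_1:0\leq r<m\}$, and the characters are given by
$\chi(\bv_j)=\xi^s$ for all $j$. Simplify the first factor by
$\vartheta(q^rw)=q^{-r^2/2}w^{-r}\vartheta(w)$. The last assertion is
Theorem \ref{minimum}.
\end{proof}

Next we treat the Sylvester--Hadamard matrices, with all weights
equal to $1$.

\begin{cor}
If $B$ is the $m$th Kronecker power of
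$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, then
\[
\log_2\kappa(B)=\Big\lceil\frac m2\Big\rceil
\binom m{\lfloor m/2\rfloor},\qquad\text{whereas}\qquad
\log_2|\det B|=m2^{m-1}.
\]
So products of $4$, $8$ and $16$ theta functions need exactly $4$,
$64$ and $4096$ terms, in place of $16$, $4096$ and $2^{32}$.
\end{cor}

\begin{proof}
For $B$-lattices $M$ and $M'$ we have
$L+(M\cap M')\subseteq(L+M)\cap(L+M')$. Also
$\vol(K+K')\vol(K\cap K')=\vol K\vol K'$ for any two lattices in
$\Q^n$. Hence \eqref{dist} gives
\[
d(M+M')\,d(M\cap M')\leq d(M)\,d(M'),
\]
and a sum of minimizing lattices is minimizing. Coordinatewise
multiplication by the columns of $B$ is a group action that preserves
$L$ and permutes the columns transitively. Adding the images of one
minimizing lattice, we get one of the form $\lambda BL$.

The elementary divisors of $B$ are the $2^i$, with multiplicities
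$\binom mi$. So $d(\lambda BL)$ is the product of the numerators and
denominators of the fractions $\lambda2^i$ in lowest terms, taken
with these multiplicities. It is least for
$\lambda=2^{-\lfloor m/2\rfloor}$, and
$\sum_i\binom mi\,|i-\lfloor m/2\rfloor|$ has the stated value.
\end{proof}

In general the columns must be rescaled separately. For the weights
$(1,1,2,2,2)$, the matrix
\[
B=\left[\begin{array}{rrrrr}
1&1&1&1&1\\
1&1&1&1&-1\\
1&1&-1&-1&0\\
1&-1&-1&1&0\\
1&-1&1&-1&0
\end{array}\right]
\]
has $|\det B|=32$. Halving all five columns gives $16$ terms, while
halving only the first four gives $8$. Since $\kappa(B)$ divides $32$
and is at least $6$ by Theorem \ref{minimum}, we have $\kappa(B)=8$.

Finally, we ask whether Theorem \ref{main}(ii) survives when the
terms are arbitrary products $F_1(\omega_1)\cdots F_n(\omega_n)$. By
Theorem \ref{twogroups}, it does whenever $\kappa(B)=k_S$ for some
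$S$, and in particular whenever $\kappa(B)$ is a prime power. The
next theorem shows that it can fail otherwise, and decides exactly
when it fails for three factors. Recall that the rank of a trilinear
form is the least number of products of three linear forms, one in
each group of variables, whose sum is the form.

\begin{thm}\label{three}
Let $B$ be a generalized orthogonal $3\times3$ matrix. Put
$\kappa=\kappa(B)$, $m_j=\kappa/k_{\{j\}}$ and
$g=\kappa/(m_1m_2m_3)$. The least number of products
$F_1(\omega_1)F_2(\omega_2)F_3(\omega_3)$ of arbitrary functions with
sum $\Theta$ is the rank over $\C$ of the trilinear form
\begin{equation}\label{matmul}
\sum_{t=1}^g\sum_{i_1=1}^{m_1}\sum_{i_2=1}^{m_2}\sum_{i_3=1}^{m_3}
x_{t,i_2,i_3}\,y_{t,i_3,i_1}\,w_{t,i_1,i_2},
\end{equation}
which represents $g$ independent matrix products of format
$m_1\times m_2\times m_3$. This number equals $\kappa$ if and only if
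some $m_j$ equals $1$.
\end{thm}

\begin{proof}
Let $M$ be a $B$-lattice with $d(M)=\kappa$, and write
$x=\sum_jx^{(j)}\bv_j$ for $x\in\Q^3$. By \eqref{index}, $k_{\{j\}}$
is the order of the cyclic group
$\{x^{(j)}\bv_j:x\in L\}/L_{\{j\}}$. An integer that annihilates two
of these three groups annihilates the third. So $\kappa$ is the least
common multiple of any two of the $k_{\{j\}}$, and the $m_j$ are
pairwise coprime.

The terms of \eqref{cosets} are indexed by the group
$\Gamma=L/(L\cap M)\times X$, of order $\kappa$. Let $\tilde\chi$ be
any extension of $\chi$ to a character of $\Q^3$. The term indexed by
$(r,\chi)$ is
\begin{equation}\label{factors}
|X|^{-1}\tilde\chi(r)^{-1}F_1F_2F_3,\qquad
F_j=\sum_{y\in r^{(j)}+\Z}\tilde\chi(y\bv_j)E(y\bv_j).
\end{equation}
Up to a nonzero constant, $F_j$ depends only on the value of the
homomorphism $\pi_j(r,\chi)=(r^{(j)}\bmod1,\ \chi(\bv_j))$. The $F_j$
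that belong to different values of $\pi_j$ are linearly independent,
since they involve different exponentials or different characters.
Let $\Gamma_j$ be the kernel of $\pi_j$.

Suppose that $(r,\chi)\in\Gamma_2\cap\Gamma_3$. Then $M+\Z r$ is a
$B$-lattice with the same sum with $L$ as $M$, and $\ker\chi$ is a
$B$-lattice with the same intersection with $L$ as $M$. Minimality of
$d(M)$ forces $r\in M$ and $\chi=1$. So $\Gamma_2\cap\Gamma_3$ is
trivial, and the $\kappa$ products $F_2F_3$ are linearly independent.
The rank of $\Theta$ for the splitting $\{1\},\{2,3\}$ is therefore
$|\pi_1(\Gamma)|$. By Theorem \ref{twogroups}, $|\Gamma_1|=m_1$, and
in the same way $|\Gamma_j|=m_j$ for each $j$. These orders are
pairwise coprime, so the sum $\Gamma_1+\Gamma_2+\Gamma_3$ is direct
and has index $g$.

Write the elements of one coset of this subgroup as
$\gamma_0+\gamma_1+\gamma_2+\gamma_3$, with $\gamma_0$ fixed and
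$\gamma_j\in\Gamma_j$. Represent each $\gamma_a$ by a pair
$(r_a,\tilde\chi_a)$. For $j=1,2,3$ we choose $\tilde\chi_j$ to be
trivial on $\Q\bv_j$, which is possible because
$\gamma_j\in\Gamma_j$. Use $r=\sum_ar_a$ and
$\tilde\chi=\prod_a\tilde\chi_a$ in \eqref{factors}. Then $F_j$ does
not depend on $\gamma_j$. Each factor of
$\tilde\chi(r)=\prod_{a,b}\tilde\chi_a(r_b)$ is independent of at
least one $\gamma_j$, so its inverse can be absorbed into that $F_j$.
The coset thus contributes
\[
\sum_{\gamma_1,\gamma_2,\gamma_3}
F_1^{\gamma_2,\gamma_3}F_2^{\gamma_3,\gamma_1}
F_3^{\gamma_1,\gamma_2}.
\]
For each $j$, the functions $F_j$ that occur here, over all $g$
cosets, belong to different values of $\pi_j$ and so are linearly
independent. Hence $\Theta$ is the tensor \eqref{matmul}. Allowing
functions outside their span does not lower the rank, because we can
project linearly onto the span.

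If $m_j=1$, then $k_{\{j\}}=\kappa$, and the rank is $\kappa$ by
Theorem \ref{twogroups}. If every $m_j\geq2$, then eight of the
$\kappa$ monomials in \eqref{matmul} form a product of two
$2\times2$ matrices. Strassen's identity \cite{strassen} replaces
them by seven products.
\end{proof}

The last case does occur. With all weights equal to $1$, the matrix
\[
B=\left[\begin{array}{rrr}
2&-2&1\\
1&1&-4\\
1&3&2
\end{array}\right]
\]
has $k_{\{1\}}=6$, $k_{\{2\}}=14$ and $k_{\{3\}}=21$. Thus
$\kappa(B)=42$, $g=1$ and $(m_1,m_2,m_3)=(7,3,2)$. By Theorem
\ref{main}, exactly $42$ products of three theta functions are
needed. Hopcroft and Kerr \cite{HK} multiply a $3\times2$ matrix by a
$2\times7$ matrix with $35$ multiplications. So $35$ terms suffice
when the factors may be linear combinations of theta functions.

\end{document}
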